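\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\sG}{{\mathsf G}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
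\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Fast colliding solitons]{Long-time dynamics of fast colliding solitons for the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two solitons of a mass-subcritical nonlinear Schr\"odinger equation, in any dimension, that cross at a large relative speed $|v_0|$ in a time-dependent potential $V(hx,t)$. We prove that the collision produces an error $O(|v_0|^{-1})$, and that this order is optimal. For perturbations that are small only in $L^2$, the solitons persist and follow Newton's equations for times polynomial in the small parameters. For localized perturbations of finite energy, they do so on the Ehrenfest time scale of the potential, and for all times if the potential is spatially flat.
\end{abstract}

\section{Introduction}

This paper is about two solitons that pass through each other at a large relative velocity $v_0$ while moving in a slowly varying potential $V(hx,t)$. Abou Salem, Fr\"ohlich and Sigal \cite{AFS} proved that, for $\alpha\in(0,1)$, such a solution stays within $L^2$-distance $O(|v_0|^{-(1-\alpha)/2}+h^{1-\alpha})$ of a pair of solitons, for times of order $\alpha\min(\log|v_0|,|\log h|)$. We show that, for nondegenerate stable solitons, the error due to the collision is $O(|v_0|^{-1})$. For localized finite-energy perturbations, we also show that a large speed imposes no restriction on the time interval.

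Without a potential, Martel, Merle and Tsai \cite{MMT} proved $H^1$-stability of solitons that do not meet in the future, in dimensions $N\le3$ and for nonlinearities that are flat at zero. Asymptotic stability under spectral assumptions is proved in \cite{P1,RSS}. In one dimension, Perelman \cite{P2} described the collision of a large and a small soliton, and Moutinho \cite{Mo} the slow collision of two equal solitons.

A single soliton in a slowly varying potential has been followed up to times of order $h^{-1}$ or $h^{-1}|\log h|$ in \cite{FGJS,HZ,A}. Several solitons that do not collide, in a static potential, are treated in \cite{CGZ}. We reach the single-soliton time scale through a collision, with constants independent of $v_0$.

\subsection{Description of the problem}

Let $N\ge1$, $0\le h\le1$ and $V_h(x,t)=V(hx,t)$. The equation is
\begin{equation}\label{NLS}
i\partial_t\psi=(-\Delta+V_h)\psi-f(\psi).
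\end{equation}
We make the following assumptions.

\begin{itemize}
\item[(A1)] {\it Nonlinearity.} $f(\psi)=f_0(\psi)+(W\star|\psi|^2)\psi$, where either term may vanish. Here $f_0(z)=g(|z|^2)z$ with $g$ real, $f_0\in C^1(\mathbb C)\cap C^2(\mathbb C\setminus\{0\})$ in the real sense, $f_0'(0)=0$, and
$$|f_0''(z)|\le C(|z|^{q-2}+|z|^{p-2}),\qquad 1<q\le2,\quad q\le p<1+\tfrac4N .$$
The kernel $W\in C^1$ is real and radial, and $W,\nabla W$ decay exponentially.

\item[(A2)] {\it Solitary waves.} For $\mu$ in an open interval $I\subset(0,\infty)$ there is a positive radial solution $\eta_\mu$ of $(-\Delta+\mu)\eta_\mu=f(\eta_\mu)$. The map $\mu\mapsto\eta_\mu$ is $C^1$ into $H^2$ and $C^2$ into $L^2$. Locally uniformly in $\mu$,
$$\eta_\mu\le Ce^{-\xi|x|},\qquad|\nabla\eta_\mu|\le C\eta_\mu,\qquad|\partial_\mu\eta_\mu|\le C\la x\ra\eta_\mu .$$
The charge $m(\mu)=\frac12\int\eta_\mu^2$ satisfies $m'(\mu)>0$.
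\end{itemize}

Let $\la\phi,\zeta\ra=\Re\int\phi\bar\zeta$, let $\cL_\mu=-\Delta+\mu-f'(\eta_\mu)$, and let
$$\cT_\mu=\operatorname{span}_\R\{\partial_k\eta_\mu,\ ix_k\eta_\mu,\ i\eta_\mu,\ \partial_\mu\eta_\mu\}.$$

\begin{itemize}
\item[(A3)] {\it Coercivity.} Locally uniformly in $\mu$, $\la\cL_\mu\zeta,\zeta\ra\ge\kappa\|\zeta\|_{H^1}^2$ with $\kappa>0$, for all $\zeta\perp i\cT_\mu$.

\item[(A4)] {\it Potential.} $V$ is real, and $V,\nabla_xV,\nabla_x^2V$ are continuous and bounded on $\R^N\times\R$.
\end{itemize}

For $\sigma=(a,v,\gamma,\mu)$ put $T_\sigma\zeta(x)=e^{i(\frac12v\cdot(x-a)+\gamma)}\zeta(x-a)$. Fix a compact interval $I_0\subset I$. The initial condition is
\begin{equation}\label{IC}
\psi(0)=T_{\tilde\sigma_1}\eta_{\tilde\mu_1}+T_{\tilde\sigma_2}\eta_{\tilde\mu_2}+\tilde w,\qquad\tilde\mu_j\in I_0,\quad\tilde w\in H^1,
\end{equation}
and $v_0=\tilde v_1-\tilde v_2$. We look for $C^1$ paths $\sigma_j(t)$ such that
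\begin{equation}\label{dec}
\psi=T_{\sigma_1}\eta_{\mu_1}+T_{\sigma_2}\eta_{\mu_2}+w,\qquad w\perp iT_{\sigma_j}\cT_{\mu_j},\quad j=1,2 .
\end{equation}
Their deviation from classical motion is $\alpha_j=(\alpha_j^a,\alpha_j^v,\alpha_j^\gamma,\dot\mu_j)$, where
\begin{gather*}
\alpha_j^a=\dot a_j-v_j,\qquad\alpha_j^v=\tfrac12\dot v_j+\nabla V_h(a_j,t),\\
\alpha_j^\gamma=\dot\gamma_j-\mu_j+\tfrac14|v_j|^2-\tfrac12v_j\cdot\dot a_j+V_h(a_j,t).
\end{gather*}
We write $|\alpha|=|\alpha_1|+|\alpha_2|$ and $\bar v_j(t)=\tilde v_j-2\int_0^t\nabla V_h(a_j(s),s)\,ds$.

\subsection{Main result}

\begin{theorem}\label{main}
Assume (A1)--(A4) and fix $M>0$. There are $C,c,\xi>0$, independent of $v_0,h,\epsilon,\tau$ and of the data, with the following properties. Let $\psi$ solve (\ref{NLS}), (\ref{IC}), and set
$$\delta(t)=\epsilon+|v_0|^{-1}+h^2(1+t).$$

(i) Suppose that $\|\tilde w\|_{L^2}\le\epsilon$ and $(1+\tau)\delta(\tau)^{q-1}\le c$. Then (\ref{dec}) holds on $[0,\tau]$, and
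$$\|w(t)\|_{L^2}+\int_0^t|\alpha|\le C\delta(t).$$

(ii) Suppose that $|(\tilde a_1-\tilde a_2)\cdot v_0|\le M|v_0|^2$ and
$$\tilde w=T_{\tilde\sigma_1}\tilde w_1+T_{\tilde\sigma_2}\tilde w_2,\qquad\sum_j\big(\|\tilde w_j\|_{H^1}+\||x|\tilde w_j\|_{L^2}\big)\le\epsilon .$$
If $\delta(\tau)e^{Ch\tau}\le c$, then (\ref{dec}) holds on $[0,\tau]$, and
$$\|w(t)\|_{L^2}+|v_j(t)-\bar v_j(t)|+|\mu_j(t)-\tilde\mu_j|\le C\delta(t)e^{Cht}.$$
For $t\ge C$ the same bound holds for $\|w\|_{L^{p+1}}$ and for the $L^2$-norm of $(\nabla-\frac i2v_j)w$ on $\{|x-a_j|\le c|v_0|t\}$.

In both cases
\begin{equation}\label{mod}
|\alpha|\le C\big(\|w\|_{L^2}^2+\|w\|_{L^{p+1}}^{p+1}+h^2+e^{-\xi|a_1-a_2|}\big).
\end{equation}
\end{theorem}

If $h=0$, part (ii) gives
$$\sup_{t\ge0}\|w(t)\|_{L^2}\le C(\epsilon+|v_0|^{-1}).$$
If $h>0$, it covers times of order $h^{-1}|\log(\epsilon+|v_0|^{-1}+h)|$. Part (i) includes the data of \cite{AFS}, for which $\epsilon\sim|v_0|^{-1/2}$, and puts no condition on the initial positions. For $q=2$ it covers times of order $\min(\epsilon^{-1},|v_0|,h^{-1})$, with error $O(\epsilon+|v_0|^{-1}+h)$. The term $|v_0|^{-1}$ cannot be improved; see Proposition \ref{sharp}.

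We use the skew-orthogonal decomposition of \cite{FGJS,AFS} and add three ingredients.

First, we correct the charge of $w$, on which \cite{AFS} relies, by two localized quadratic forms. The corrected charge is conserved by the linearized flow at each soliton. It comes from a polar decomposition, as in the Bogoliubov diagonalization of quadratic Hamiltonians. This gives (i).

Second, we compare the solution with its images under symmetries that almost fix both solitons at once. One of these is generated by the Galilean vector field of \cite{GV}. Another is the translation by one period of the interference pattern. This locates the emitted radiation in phase space.

Third, after the collision we use an almost monotone combination of energy and localized momenta. This idea is due to \cite{MMT}, and the convex phase that defines the combination is in the spirit of \cite{Gr}. To obtain estimates that are uniform in $v_0$ and $h$, we use one cell for each harmonic created by the collision, and we choose the walls between the cells by a maximization.

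\begin{remark}
Assumptions (A1)--(A3) hold for every pure power $f=|\psi|^{p-1}\psi$ with $1<p<1+4/N$, in every dimension, with $q=\min(p,2)$. Indeed (A2) follows from scaling and the asymptotics of the ground state, and (A3) from \cite{W,K}. In general, (A3) follows from $m'>0$ if $\cL_\mu$ has exactly one negative eigenvalue and its kernel is spanned by $i\eta_\mu$ and the $\partial_k\eta_\mu$; see \cite{FGJS}.
\end{remark}

\begin{remark}
Our hypotheses are not weaker than those of \cite{AFS} in every respect. We need no regularization of the power nonlinearity, no time derivative of $V$ and no bound on $\tilde v_1+\tilde v_2$. On the other hand, we assume (A3), subcritical growth and a bounded kernel $W$. We do not claim that the dependence on $h$ is optimal. Nor do we obtain all times for data that are small only in $L^2$. For polynomial bounds below the energy norm for a single soliton, see \cite{CKSTT}.
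\end{remark}

Section \ref{basic} collects basic estimates, and Section \ref{sod} treats the decomposition and the equations of motion. Sections \ref{charge}, \ref{coll} and \ref{after} contain the three ingredients. Theorem \ref{main} is proved in Section \ref{proof}, and its optimality in Section \ref{opt}.

\subsection{Notation}

We write $\|\cdot\|$ for the $L^2$-norm and $\|\cdot\|_r$ for the $L^r$-norm. Operators are real-linear. We abbreviate $U=V_h$, $T_j=T_{\sigma_j}$, $\eta_j=\eta_{\mu_j}$, $R_j=T_j\eta_j$, $R=R_1+R_2$, and
\begin{gather*}
\cN=\cN(R_1,R_2,w)=f(R+w)-f(R_1)-f(R_2),\\
E=e^{-\xi|a_1-a_2|},\qquad\nu(w)=\|w\|+\|w\|_{p+1}.
\end{gather*}
The constant $\xi>0$ may decrease from line to line. All frequencies lie in a fixed compact neighbourhood $I_1\subset I$ of $I_0$. Of $U$ we use only that $|\nabla^kU|\le Ch^k$ for $k\le2$.

\section{Basic properties of the equation}\label{basic}

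Let $G(\rho)=\int_0^\rho g$ and $F(\psi)=\frac12\int G(|\psi|^2)+\frac14\int(W\star|\psi|^2)|\psi|^2$, so that $F'=f$. The following lemma is proved in the Appendix.

\begin{lemma}\label{nl}
Let $w,w'$ lie in a bounded subset of $L^2$.

(a) The operator $f'(\eta_\mu)$ is symmetric on $L^2$ and Lipschitz in $\mu$, and $\la x\ra^2f'(\eta_\mu)$ is bounded.

(b) $|F(R)-\sum F(R_j)|+\|f(R)-\sum f(R_j)\|+\|f'(R)-\sum f'(R_j)\|_{L^2\to L^2}\le CE$.

(c) $|\la f(R+w)-f(R)-f'(R)w,\zeta\ra|\le C(\nu(w)^q+\nu(w)^p)\,\nu(\zeta)$.

(d) $|\la\cN-f'(R_j)w,T_jX\ra|\le C(\|w\|^2+\|w\|_{p+1}^{p+1}+E)\|X\|$ for $X\in\cT_{\mu_j}$.

(e) Let $0\le r\le1$ and $R_j'=e^{\varphi_j}R_j$, where $|\Re\varphi_j|\le Cr$ and $|\varphi_j|\le Cr\la x-a_j\ra$. Then $\cN(R_1',R_2',w')-\cN(R_1,R_2,w)=H_1+H_2$, with
\begin{gather*}
|H_1|\le C(|w|+|w'|)^{p-1}(|w'-w|+r|w|),\\
\|H_2\|\le C(\|w'-w\|+r\|w\|+rE).
\end{gather*}
\end{lemma}

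Define $\varrho$ by $\frac2\varrho=N(\frac12-\frac1{p+1})$; then $\varrho>p+1$. For a time interval $J$, let $S(J)=L^\infty(J;L^2)\cap L^\varrho(J;L^{p+1})$. By the standard subcritical theory \cite{Ca}, $\psi$ is global and belongs to $C(\R;H^1)\cap C^1(\R;H^{-1})$. Its $L^2$-norm is conserved, and $\|\psi\|_{S(J)}$ is bounded in terms of $\|\psi\|$ and $|J|$. If $x_1\psi(0)\in L^2$, then $x_1\psi\in C(\R;L^2)$.

\begin{lemma}\label{str}
Suppose that $(i\partial_t+\Delta)\phi=H_1+H_2$ on $J$, where $\phi\in S(J)$ and
$$|H_1|\le C|\Psi|^{p-1}(|\phi|+|\phi_1|),\qquad\|H_2(t)\|\le C\|\phi(t)\|+k(t).$$
Then, for $t'\in J$,
$$\|\phi\|_{S(J)}\le C'\big(\|\phi(t')\|+\|\phi_1\|_{S(J)}+\|k\|_{L^1(J)}\big),$$
where $C'$ depends only on $C$ and on upper bounds for $|J|$ and $\|\Psi\|_{S(J)}$.
\end{lemma}

\begin{proof}
On a subinterval $J'$, H\"older's inequality bounds the $L^{\varrho'}L^{(p+1)'}$-norm of $|\Psi|^{p-1}\phi$ by $|J'|^{1-N(p-1)/4}\|\Psi\|_S^{p-1}\|\phi\|_S$. Apply the Strichartz estimates on short subintervals and iterate.
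\end{proof}

Let $\rho=|\psi|^2$, $\bj=\Im(\bar\psi\nabla\psi)$ and $P=\rho g(\rho)-G(\rho)$. Note that $|P|\le C(|\psi|^{q+1}+|\psi|^{p+1})$. We have
\begin{gather*}
\partial_t\rho=-2\dv\bj,\qquad\frac d{dt}\big(\tfrac12\|\nabla\psi\|^2-F(\psi)\big)=-\int\nabla U\cdot\bj,\\
\partial_t\bj_k=-2\partial_l\Re(\partial_k\bar\psi\,\partial_l\psi)+\partial_k(\tfrac12\Delta\rho+P)+\rho\,\partial_k(W\star\rho-U).
\end{gather*}
Consider a real vector field $\beta(x_1,t)$ with bounded $x_1$-derivatives and a bounded real function $\theta(x_1,t)$. Put $D=\nabla-i\beta$ and $\Theta=|\beta|^2+\theta$. The laws above give
\begin{multline}\label{id}
\frac d{dt}\Big(\tfrac12\|D\psi\|^2+\tfrac12\int\theta\rho-F(\psi)\Big)\\
=\int\mathcal I-\frac12\iint(\beta(x)-\beta(x'))\cdot\nabla W(x-x')\rho(x)\rho(x'),
\end{multline}
where
\begin{multline}\label{I1}
\mathcal I=-\nabla U\cdot(\bj-\beta\rho)-2\partial_l\beta_k\Re(\partial_k\bar\psi\,\partial_l\psi)+(\nabla\Theta-\partial_t\beta)\cdot\bj\\
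+\tfrac12(\partial_t\Theta+\Delta\dv\beta)\rho+P\dv\beta .
\end{multline}
Where $\theta$ is locally constant in $(x,t)$, substituting $\nabla=D+i\beta$ gives
\begin{multline}\label{I2}
\mathcal I=-(\nabla U+\partial_t\beta+2\beta\cdot\nabla\beta)\cdot\Im(\bar\psi D\psi)-2\partial_l\beta_k\Re(\overline{D_k\psi}D_l\psi)\\
+\tfrac12\rho\,\Delta\dv\beta+P\dv\beta .
\end{multline}
For the weights used below and $x_1\psi\in L^2$, (\ref{id}) is justified in the same way as the virial identity in \cite{Ca}.

\section{Skew-orthogonal decomposition and equations of motion}\label{sod}

Near a soliton $T_\sigma\eta_\mu$ we use the chart $\sigma'\mapsto T_\sigma T_{\sigma'}\eta_{\mu+\mu'}$, with $\sigma'$ small. Closeness of parameters always refers to this chart, which makes the estimates independent of $a$ and $v$.

Differentiating the equation for $\eta_\mu$, or multiplying it by $x$, gives
$$\cL_\mu\nabla\eta_\mu=0,\quad\cL_\mu i\eta_\mu=0,\quad\cL_\mu ix\eta_\mu=-2i\nabla\eta_\mu,\quad\cL_\mu\partial_\mu\eta_\mu=-\eta_\mu .$$
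In particular $\cL_\mu\cT_\mu\subset i\cT_\mu$. Since $m,m'>0$, the form $\la iX,X'\ra$ is nondegenerate on $\cT_\mu$.

\begin{proposition}\label{SOD}
Suppose that $\psi$ lies at a small $L^2$-distance $\epsilon'$ from a sum of two solitons of large relative speed. Then there are locally unique parameters, $O(\epsilon')$-close to the given ones, for which (\ref{dec}) holds. Along a solution of (\ref{NLS}) they are $C^1$ in $t$ and satisfy (\ref{mod}), as long as $\|w\|$ is small, $|v_1-v_2|$ is large and $\mu_j\in I_1$.
\end{proposition}

\begin{proof}
Apply the implicit function theorem to the functions $\la i(\psi-R),T_jX\ra$, with $X$ in a basis of $\cT_{\mu_j}$. Up to $O(\epsilon')$, the diagonal blocks of the Jacobian are given by the form $\la iX,X'\ra$. The off-diagonal blocks are $O(|v_1-v_2|^{-1})$, by one integration by parts. This proves the first claim and the regularity in $t$.

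Let $\sS=i\partial_t+\Delta-U$, and set
\begin{gather*}
\cR_j(x)=U(a_j+x)-U(a_j)-x\cdot\nabla U(a_j),\\
\cK_j=-i\alpha_j^a\cdot\nabla-\alpha_j^v\cdot x-\alpha_j^\gamma .
\end{gather*}
Then $|\cR_j|\le Ch^2|x|^2$ and $|\nabla\cR_j|\le Ch^2|x|$. A direct computation gives
\begin{equation}\label{frame}
\sS\,T_j\zeta=T_j(i\partial_t+\Delta-\mu_j-\cR_j+\cK_j)\zeta .
\end{equation}
Hence
\begin{equation}\label{weq}
\sS w=-\cN+\sum_jT_j(\cR_j\eta_j-iX_j^\alpha),
\end{equation}
where $X_j^\alpha=-\alpha_j^a\cdot\nabla\eta_j+i\alpha_j^v\cdot x\eta_j+i\alpha_j^\gamma\eta_j+\dot\mu_j\partial_\mu\eta_j\in\cT_{\mu_j}$.

For a basis vector $X$ of $\cT_{\mu_j}$ we have
$$0=\frac d{dt}\la iw,T_jX\ra=\la\sS w,T_jX\ra-\la w,\sS T_jX\ra .$$
The terms $-\la f'(R_j)w,T_jX\ra$ and $-\la w,T_j(\Delta-\mu_j)X\ra$ add up to $\la w,T_j\cL_{\mu_j}X\ra$, which vanishes. By Lemma \ref{nl}(d), what remains is
$$|\la iX_j^\alpha,X\ra|\le C(\|w\|^2+\|w\|_{p+1}^{p+1}+h^2+E)+C(\|w\|+|v_1-v_2|^{-1})|\alpha| .$$
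Nondegeneracy gives (\ref{mod}).
\end{proof}

\section{Control of the fluctuation in $L^2$}\label{charge}

\begin{lemma}\label{Kl}
For $\mu\in I_1$ there is a symmetric operator $K_\mu$ on $L^2$ such that, uniformly in $\mu$,
$$1+K_\mu\ge\kappa_1>0,\qquad\|K_\mu\zeta\|_{H^1}+\|\la x\ra^2K_\mu\zeta\|\le C\|\zeta\| .$$
Moreover, if $\mu'\in I_1$, $\zeta\in H^1$ and $\zeta\perp i\cT_{\mu'}$, then
\begin{equation}\label{inv}
|\la\cL_{\mu'}\zeta,i(1+K_\mu)\zeta\ra|\le C|\mu'-\mu|\,\|\zeta\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto $(i\cT_\mu)^\perp$ along $\cT_\mu$, and put
$$\tilde\cL_\mu=\cL_\mu\Pi+(1-\Pi)^*(1-\Pi).$$
Since $\cL_\mu\cT_\mu\subset i\cT_\mu$, we have $\cL_\mu\Pi=\Pi^*\cL_\mu\Pi$. By (A3), $(\zeta,\zeta')=\la\tilde\cL_\mu\zeta,\zeta'\ra$ is therefore an equivalent scalar product on $H^1$. Write $\tilde\cL_\mu=H+\cW$ with $H=-\Delta+\mu$. The operator $\cW+f'(\eta_\mu)$ has finite rank and range in $i\cT_\mu$. So $\la x\ra^2\cW$ is bounded on $L^2$, and $\cW$ is Lipschitz in $\mu$.

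The operator $\cA=-i\tilde\cL_\mu$ is skew-adjoint for $(\cdot,\cdot)$, with bounded inverse $\tilde\cL_\mu^{-1}i$. Let $\cA=\cJ\Lambda$ be its polar decomposition. Then $\Lambda$ is positive, $\cJ$ is skew-adjoint and commutes with $\Lambda$, and $\cJ^2=-1$. We have $(\Lambda^{-1}\zeta,\Lambda^{-1}\zeta)\simeq\|\zeta\|_{H^{-1}}^2$. Interpolation between $H^1$ and $H^{-1}$ gives
$$\|\zeta\|^2\simeq(\Lambda^{-1}\zeta,\zeta)=(\cA^{-1}\cJ\zeta,\zeta)=\la i\cJ\zeta,\zeta\ra .$$
Thus $1+K_\mu:=i\cJ$ is bounded, symmetric and positive definite on $L^2$, and $e^{-s\Lambda}$ is bounded on $L^2$ uniformly in $s\ge0$.

Since $\la\tilde\cL_\mu\zeta,i(1+K_\mu)\zeta\ra=-(\zeta,\cJ\zeta)=0$, and $\cL_{\mu'}\zeta=\tilde\cL_{\mu'}\zeta$ for $\zeta\perp i\cT_{\mu'}$, we get (\ref{inv}).

Finally, $(1+K_\mu)\Lambda=\tilde\cL_\mu$ and $\Lambda=-\cA\cJ=H(1+K_\mu)+i\cW\cJ$. It follows that $HK_\mu+K_\mu\Lambda=\cW-i\cW\cJ$, and so
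$$K_\mu=\int_0^\infty e^{-sH}(\cW-i\cW\cJ)e^{-s\Lambda}\,ds .$$
The remaining bounds follow from the heat kernel estimates $\|\nabla e^{-sH}\|\le Cs^{-1/2}e^{-\mu s}$ and $\|\la x\ra^2e^{-sH}\la x\ra^{-2}\|\le C(1+s)e^{-\mu s}$.
\end{proof}

\begin{proposition}\label{L2}
Let (\ref{dec}) hold on $[0,T]$, with $\|w(0)\|\le C\epsilon$, $\mu_j\in I_1$, $|v_j-\tilde v_j|\le|v_0|/4$ and $\int_0^T|\alpha|\le1$. Put $Z=\delta(T)+\sup_{[0,T]}\|w\|$. If $(1+T)Z^{q-1}$ is small enough, then
$$Z+\int_0^T|\alpha|\le C\delta(T).$$
\end{proposition}

\begin{proof}
The component of $a_1-a_2$ along $v_0$ differs by $O(1)$ from a function with derivative at least $|v_0|/2$. Hence
$$\int_0^T\big(E+\la a_1-a_2\ra^{-2}\big)\,dt\le C|v_0|^{-1}.$$
Apply Lemma \ref{str} to (\ref{weq}), using (\ref{mod}) and Lemma \ref{nl}(b), and Lemma \ref{nl}(e) with $r=0$. On a short interval $J$, the term
$$\int_J\|w\|_{p+1}^{p+1}\le C|J|^{1-(p+1)/\varrho}\|w\|_{S(J)}$$
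can be absorbed. We obtain $\|w\|_{S(J)}\le CZ$ whenever $|J|\le1$. With $\nu=\nu(w)$, this gives
\begin{equation}\label{al}
\int_0^T(\nu^{q+1}+\nu^{p+1})\le C(1+T)Z^{q+1},\qquad\int_0^T|\alpha|\le C\delta(T)+C(1+T)Z^2\le CZ .
\end{equation}

Put $\zeta_j=T_j^{-1}w$ and $K_j=K_{\mu_j(0)}$, and define the corrected charge
$$\mathcal M=\|w\|^2+\sum_j\la K_j\zeta_j,\zeta_j\ra .$$
We claim that $\mathcal M\simeq\|w\|^2$. Let $K_j'=T_jK_jT_j^{-1}$. Since $K_j$ maps $L^2$ to $H^1$ and $H^{-1}$ to $L^2$, we have $\|K_1'K_2'\|\le C|v_0|^{-1}$. Write $(1+K_1')^{1/2}=1+\Xi K_1'$, with $\Xi$ bounded and commuting with $K_1'$. Then
$$1+K_1'+K_2'=(1+K_1')^{1/2}(1+K_2')(1+K_1')^{1/2}+O(|v_0|^{-1})\ge\kappa_1^2/2,$$
which proves the claim.

By (\ref{weq}) and Lemma \ref{nl}(b),(c), we have $\sS w=-\sum_jf'(R_j)w+\mathcal F$, where
$$|\la\mathcal F,\zeta\ra|\le C(E+h^2+|\alpha|)\|\zeta\|+C(\nu^q+\nu^p)\,\nu(\zeta).$$
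Therefore, using (\ref{frame}) and letting $l\ne j$,
\begin{gather*}
\frac12\frac d{dt}\|w\|^2=\sum_j\la\cL_{\mu_j}\zeta_j,i\zeta_j\ra+\la\mathcal F,iw\ra,\\
i\partial_t\zeta_j=(\cL_{\mu_j}+\cR_j-\cK_j)\zeta_j+T_j^{-1}(\mathcal F-f'(R_l)w).
\end{gather*}
Pair the second equation with $iK_j\zeta_j$ and add the results to the first. The terms with $\cL_{\mu_j}$ combine to the left side of (\ref{inv}). The others are estimated by the smoothing and the decay of $K_j$. We find
$$|\dot{\mathcal M}|\le C(E+h^2+|\alpha|)\|w\|+C\Big(\la a_1-a_2\ra^{-2}+\sum_j|\mu_j-\mu_j(0)|\Big)\|w\|^2+C(\nu^{q+1}+\nu^{p+1}).$$
Integration and (\ref{al}) give $Z^2\le C\delta(T)Z+C(1+T)Z^{q+1}$, and the proposition follows.
\end{proof}

\section{The collision}\label{coll}

In this section and the next we assume the hypotheses of Theorem \ref{main}(ii). A Galilean transformation, a rotation and translations in space and time preserve the bounds on $U$. We may therefore assume that the initial time is $t_0\in[-M,M]$ and that
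$$\tilde v_j=\iota_jue_1,\qquad\tilde a_j\cdot e_1=\iota_jut_0,\qquad u=|v_0|/2,\quad\iota_1=1,\quad\iota_2=-1 .$$
The integral defining $\bar v_j$ now starts at $t_0$. For $t>0$ let $y=x_1/(ut)$, let $n_0(y)$ be the odd integer nearest to $y$, and let $d=|y-n_0(y)|$. Put $\delta_0=\epsilon+u^{-1}+h^2$.

Let $\sigma_j^c(t)$ solve $\alpha_j=0$ with $\sigma_j^c(t_0)=\tilde\sigma_j$. Let $R_j^c$ be the corresponding solitons, and $w^c=\psi-R_1^c-R_2^c$.

\begin{proposition}\label{collision}
Fix $t_1\ge M+1$. For large $u$ and $\epsilon\le1$, we have $\|w^c\|_{S([t_0,t_1])}\le C\delta_0$. Moreover, at $t=t_1$,
$$\|(\nabla-\tfrac i2un_0e_1)w^c\|+u\|d\,w^c\|\le C\delta_0 .$$
The constant depends on $t_1$.
\end{proposition}

\begin{proof}
We drop the superscript $c$. On $[t_0,t_1]$,
\begin{equation}\label{traj}
v_j=\iota_jue_1+O(h),\qquad a_j\cdot e_1=\iota_jut+O(h),
\end{equation}
so that $\int E\,dt\le C/u$. The first claim follows from (\ref{weq}) with $\alpha=0$, and Lemmas \ref{nl} and \ref{str}.

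Let $\sG$ be one of the following maps:
\begin{align*}
\phi&\mapsto\phi(x-re_k,t),&&k\ge2,\ 0<r\le1,\\
\phi&\mapsto e^{i(rx_1-r^2t)}\phi(x-2rte_1,t),&&0<r\le1,\\
\phi&\mapsto-\phi(x-re_1,t),&&r=2\pi/u .
\end{align*}
Each commutes with $i\partial_t+\Delta$ and with $f$. By (\ref{traj}), in each case and for both values of $j$,
\begin{equation}\label{near}
T_j^{-1}\sG T_j\zeta(x)=e^{i(\ell\cdot x+\vartheta)}\zeta(x-x_0),\qquad|\ell|+|\vartheta|+|x_0|\le Cr .
\end{equation}
Indeed, $\vartheta$ equals $-\frac12rv_j\cdot e_k$ in the first case and $r(a_j-tv_j)\cdot e_1-r^2t$ in the second. In the third it equals $\iota_j\pi-\frac12rv_j\cdot e_1$.

Since $|\nabla\eta_j|\le C\eta_j$, (\ref{near}) shows that $R_j'=\sG R_j$ is as in Lemma \ref{nl}(e). It also gives
$$\|(\sG-1)\tilde w\|\le Cr\epsilon,\qquad\|(\sG-1)T_j\cR_j\eta_j\|\le Crh^2 .$$
The function $\phi=\sG w-w$ solves
\begin{multline*}
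\sS\phi=(\sG U\sG^{-1}-U)\sG w-\big[\cN(\sG R_1,\sG R_2,\sG w)-\cN(R_1,R_2,w)\big]\\
+\sum_j(\sG-1)T_j\cR_j\eta_j ,
\end{multline*}
and $|\sG U\sG^{-1}-U|\le Crh$. Lemma \ref{nl}(e) and Lemma \ref{str}, with $\phi_1=rw$, yield $\|\sG w-w\|\le Cr\delta_0$ on $[t_0,t_1]$.

Let $r\to0$ in the first two cases. At $t=t_1$ we obtain
\begin{equation}\label{three}
\sum_{k\ge2}\|\partial_kw\|+\Big\|\Big(\partial_1-\frac{ix_1}{2t}\Big)w\Big\|+u\big\|w+w(\cdot-\tfrac{2\pi}ue_1)\big\|\le C\delta_0 .
\end{equation}
Write $w=e^{ix_1^2/4t}\omega$. Then $\|\partial_1\omega\|\le C\delta_0$, and hence
$$w(\cdot-\tfrac{2\pi}ue_1)=e^{-i\pi y}w+O_{L^2}(\delta_0/u).$$
Since $|1+e^{-i\pi y}|\ge2d$, (\ref{three}) gives $u\|d\,w\|\le C\delta_0$. As $|x_1/2t-un_0/2|=ud/2$, the gradient bound follows too.
\end{proof}

\section{Control of the fluctuation after the collision}\label{after}

We take $t_1=B^6$, where $B$ is a large constant fixed at the end of this section. Here the constants $C$ do not depend on $B$, and $u$ is large in terms of $B$.

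\subsection{Cells and norms}

For $|\lambda|\le\frac14$ and $k\in\mathbb Z$, place a wall at $y_k=2k+(-1)^k\lambda$. On the cell $y_k<y<y_{k+1}$ set $n_\lambda=2k+1$ and $s_\lambda=(-1)^k$. All walls lie in the gap $\Omega=\{d\ge\frac12\}$. The solitons will lie in the slabs $\Omega_j=\{|y-\iota_j|\le\frac14\}$.

Choose $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\chi=1$ on $[-\frac14,\frac14]$, and put
$$b=\tfrac12\sum_j(\bar v_j-\tilde v_j)\chi(y-\iota_j),\qquad\beta_\lambda=\tfrac u2n_\lambda e_1+b,\qquad D_\lambda=\nabla-i\beta_\lambda .$$
Thus $\beta_\lambda=\bar v_j/2$ on $\Omega_j$, and $|b|\le Cht$. With $w$ as in (\ref{dec}), define
\begin{gather*}
A_\lambda=\|D_\lambda w\|^2+\|w\|^2+\sum_j|v_j-\bar v_j|^2,\qquad\fg=u^2\int(d-\tfrac14)_+^2\,\rho,\\
\fs_1=\int s_0\rho\,\Big|_{t=t_1},\qquad\fs=\int s_0\rho-\fs_1,\\
\cX(T)=\delta_0^2+\sup_{[t_1,T]}\big(A_0+u^2|\fs|+\fg\big).
\end{gather*}

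\begin{proposition}\label{energy}
Suppose that on $[t_1,T]$ the decomposition (\ref{dec}) holds, with $\mu_j\in I_1$ and $|a_j\cdot e_1-\iota_jut|\le ut/8$. Suppose also that $hT\le\log u$ and that $\cX(T)$ is small enough. Then
$$\cX(T)\le C\cX(t_1)+C\int_{t_1}^T\big(h\cX(t)+h^2\cX(t)^{1/2}\big)\,dt .$$
\end{proposition}

The rest of this section proves the proposition. We write $\cX=\cX(T)$.

The functions $R_j$ and $\nabla R_j$ are exponentially small on $\{|y-\iota_j|\ge\frac3{16}\}$, also with weights polynomial in $u$ and $y$. The resulting terms, which we call tails, are $O(u^{-4})=O(\cX^2)$. We have $u^2\int_\Omega\rho\le16\cX$. Also $\beta_\lambda=\beta_0$ off $\Omega$, and $|\beta_\lambda-\beta_0|\le u$. Together with $|\nabla|w||\le|D_0w|$, this gives
\begin{equation}\label{size}
A_\lambda+\nu(w)^2\le C\cX .
\end{equation}

Let $\bar\mu_j=\mu_j(t_1)$. By conservation of charge, the integral of $\rho$ over $\{s_0=\iota_j\}$ changes by $\iota_j\fs/2$ between $t_1$ and $t$. Since $\la w,R_j\ra=0$, this integral equals $2m(\mu_j)+O(\cX)$. Hence
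\begin{equation}\label{mu}
|\mu_j-\bar\mu_j|\le C\cX .
\end{equation}

Next we bound $\fg$. Put $\omega(y)=(d-\frac14)_+^2$. The continuity equation gives
$$t\dot\fg=u^2\int\omega'(y)\Big(\frac2u\Im(\bar\psi D_0\psi)\cdot e_1+\Big(n_0-y+\frac{2b\cdot e_1}u\Big)\rho\Big).$$
Since $2|b|/u\le\frac14$, the coefficient of $\rho$ in the integrand is at most $-2\omega$. By the Cauchy--Schwarz inequality, $t\dot\fg\le-\fg+4\|D_0\psi\|_{L^2(d\ge1/4)}^2$. Therefore
\begin{equation}\label{gap}
\sup_{[t_1,T]}\fg\le\fg(t_1)+C\sup_{[t_1,T]}A_0+C\cX^2 .
\end{equation}

\subsection{Coercivity}

Let $\cE_\mu(\phi)=\frac12\|\nabla\phi\|^2+\frac\mu2\|\phi\|^2-F(\phi)$. Let $\bar\mu(y)$ equal $\bar\mu_j$ where $s_0=\iota_j$, and put
$$\cQ_\lambda=\tfrac12\|D_\lambda\psi\|^2+\tfrac12\int\bar\mu\rho-F(\psi)-\sum_j\cE_{\bar\mu_j}(\eta_{\bar\mu_j}).$$

\begin{lemma}\label{coer}
There is $\kappa_0>0$, independent of $B$ and $\lambda$, such that
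$$\kappa_0A_\lambda-C\cX^{(q+1)/2}\le\cQ_\lambda\le C\cX .$$
\end{lemma}

\begin{proof}
Put $v_j'=v_j-\bar v_j$. Expand $\cQ_\lambda$ in $w$, using Lemma \ref{nl}(b),(c) and (\ref{size}). The remainder and the tails are $O(\cX^{(q+1)/2})$.

The terms of order zero are
$$\cE_{\bar\mu_j}(\eta_j)-\cE_{\bar\mu_j}(\eta_{\bar\mu_j})+\tfrac14m(\mu_j)|v_j'|^2=\tfrac14m(\mu_j)|v_j'|^2+O(\cX^2),$$
by (\ref{mu}). The linear terms are
$$\big\la T_j\big(-iv_j'\cdot\nabla\eta_j+(\tfrac14|v_j'|^2+\bar\mu_j-\mu_j)\eta_j\big),w\big\ra,$$
and they vanish by (\ref{dec}). Twice the quadratic term is
$$\|D_\lambda w\|^2+\int\bar\mu|w|^2-\sum_j\la f'(R_j)w,w\ra .$$

Take smooth functions of $y$ with $\chi_0^2+\chi_1^2+\chi_2^2=1$, such that for $j=1,2$ the function $\chi_j$ is supported in $\Omega_j$ and equals $1$ for $|y-\iota_j|\le\frac3{16}$. We have
$$\|D_\lambda w\|^2=\sum_{l=0}^2\|D_\lambda(\chi_lw)\|^2+O(u^{-2}\|w\|^2).$$
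By Lemma \ref{nl}(a), replacing $w$ by $\chi_jw$ in $\la f'(R_j)w,w\ra$ causes an error of the same order. Replacing $\bar v_j,\bar\mu_j$ by $v_j,\mu_j$ on $\Omega_j$ costs $O(\cX^{3/2})$. The part with $\chi_0$ is then positive definite. The part with $\chi_j$ is $\la\cL_{\mu_j}\zeta,\zeta\ra$, where $\zeta=T_j^{-1}\chi_jw$ is orthogonal to $i\cT_{\mu_j}$ up to tails. Now (A3) gives the lower bound, and (\ref{size}) the upper bound.
\end{proof}

We fix $\lambda_0=\min(\frac1{16},\frac{\kappa_0}9)$.

\subsection{The Lyapunov functional}

Let $\Gamma$ be smooth, even and convex, with $\Gamma(z)=|z|/2$ for $|z|\ge1$. Put $L=u\sqrt t$. For $|y-2k|\le1$ define
$$z=\frac{x_1-uty_k}L,\qquad\Phi_\lambda=kux_1-\frac{u^2t}4(4k^2+1)+uL\,\Gamma(z).$$
Outside the strips $\{|z|\le1\}$ we have
$$\Phi_\lambda=\frac u2n_\lambda x_1-\frac{u^2t}4(n_\lambda^2+2\lambda s_\lambda),$$
so $\Phi_\lambda$ is smooth. Set
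$$\tilde\beta=\partial_1\Phi_\lambda\,e_1+b,\qquad\theta=-\partial_t\Phi_\lambda-(\partial_1\Phi_\lambda)^2,\qquad\tilde s_\lambda=2(-1)^k\Gamma'(z).$$
Then $\partial_\lambda\Phi_\lambda=-\frac12u^2t\,\tilde s_\lambda$. Outside the strips, $\tilde\beta=\beta_\lambda$, $\tilde s_\lambda=s_\lambda$ and $\theta=\frac12\lambda u^2s_\lambda$. Inside them, $|\tilde\beta-\beta_\lambda|\le u$, $|\tilde s_\lambda|\le1$, and
$$\theta=u^2(\tfrac14-\Gamma'^2)+\tfrac12\lambda u^2\tilde s_\lambda-u\dot L(\Gamma-z\Gamma')=O(u^2).$$
Our functional is
$$\cG(t,\lambda)=\tfrac12\|(\nabla-i\tilde\beta)\psi\|^2+\tfrac12\int\theta\rho-F(\psi)-\tfrac14u^2\lambda\fs_1 .$$

\begin{lemma}\label{mono}
Let $\mathfrak m=\int_{|z|\le2}\rho$. Then
\begin{multline*}
\partial_t\cG\le C\big(h\cX(t)+h^2\cX(t)^{1/2}\big)+Cu^2t^{-3/2}\mathfrak m\\
+Ct^{-1/2}\Big(\int_{|z|\le1}|P|+\mathfrak m^2\Big)+Ce^{-\xi L}.
\end{multline*}
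\end{lemma}

\begin{proof}
We use (\ref{id}) with $\beta=\tilde\beta$. By (\ref{size}), $\|\psi\|^2+\|D\psi\|^2$, restricted to the complement of $\Omega_1\cup\Omega_2$, is $O(\cX(t))$. So the term with $\nabla U$ contributes $O(h\cX(t))$ there.

{\it In the strips}, $b=0$ and $\Theta=-\partial_t\Phi$. With $\mathsf v=uy_k+\dot Lz$ we have
$$\partial_1^2\Phi=t^{-1/2}\Gamma'',\qquad\partial_t\partial_1\Phi=-\mathsf v\,\partial_1^2\Phi,\qquad\partial_t^2\Phi=\mathsf v^2\partial_1^2\Phi+u\ddot L(\Gamma-z\Gamma').$$
The terms of (\ref{I1}) without $\nabla U$ therefore equal
$$-2\partial_1^2\Phi\,\big|\partial_1\psi-\tfrac i2\mathsf v\psi\big|^2+\tfrac12\big(\partial_1^4\Phi-u\ddot L(\Gamma-z\Gamma')\big)\rho+P\,\partial_1^2\Phi .$$
The first is nonpositive. The others are bounded by $Cu^2t^{-3/2}\rho+Ct^{-1/2}|P|$.

{\it Outside the strips} we use (\ref{I2}). Since $|\bar v_j-\tilde v_j|\le Cht\le u$ and $|\dot{\bar v}_j|\le Ch$, we have
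$$|\nabla b|+|\Delta\dv b|\le Ch/u,\qquad|\partial_tb+2\tilde\beta\cdot\nabla b|\le Ch .$$
So the region outside $\Omega_1\cup\Omega_2$ contributes $O(h\cX(t))$. On $\Omega_j$,
$$\mathcal I=-\big(\nabla U(x)-\nabla U(a_j)\big)\cdot\Im(\bar\psi D\psi),$$
and the first factor is at most $C\min(h,h^2|x-a_j|)$. Insert $\psi=R+w$ and use $\Im(\bar R_jDR_j)=\frac12(v_j-\bar v_j)|R_j|^2$. This gives $O(h^2\cX(t)^{1/2}+h\cX(t))$.

{\it In the double integral}, the pairs with $|x_1-x_1'|>L$ give $O(e^{-\xi L})$. Among the other pairs, $\partial_1\Phi$ contributes only if both points satisfy $|z|\le2$, which gives $O(t^{-1/2}\mathfrak m^2)$. The field $b$ contributes only if one point lies outside $\Omega_1\cup\Omega_2$, which gives $O(h\cX(t))$.
\end{proof}

\subsection{Choice of the walls}

The term with $P$ in Lemma \ref{mono} need not be integrable in time if some charge travels along a wall. We choose $\lambda$, depending on time, so as to avoid this.

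\begin{lemma}\label{walls}
For each sign there is $\lambda_\pm\in\pm[\lambda_0,3\lambda_0]$ such that, for $t=T$ and $\lambda=\lambda_\pm$, we have $u^2\mathfrak m\le CB^{-2}\cX$. Moreover,
\begin{multline*}
\cG(T,\lambda_\pm)\le\sup_{|\lambda|\le1/4}\cG(t_1,\lambda)+C\big(B^{-1}+B^2\cX^{(q-1)/2}\big)\cX\\
+C\int_{t_1}^T\big(h\cX(t)+h^2\cX(t)^{1/2}\big)\,dt .
\end{multline*}
\end{lemma}

\begin{proof}
Put $\pi(\lambda)=B\cX(\lambda\mp2\lambda_0)^2$ and
$$Y(t,\lambda)=\tfrac12\int\Phi_\lambda\rho+\tfrac14u^2t\lambda\fs_1-t\pi(\lambda).$$
We have $\frac d{dt}\frac12\int\Phi\rho=\frac12\int\rho\,\partial_t\Phi+\int\bj_1\partial_1\Phi$. On the support of $b$, $\partial_1\Phi_\lambda$ does not depend on $\lambda$. Hence
\begin{equation}\label{prim}
\cG+\pi+\partial_tY\quad\text{is independent of }\lambda .
\end{equation}
For each $\tau_l=t_1+l\le T$, $l=0,1,\dots$, let $\lambda^l$ maximize $Y(\tau_l,\cdot)$ on $\pm[\lambda_0,3\lambda_0]$.

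{\it Step 1: the maximizers are interior.} We have
$$\partial_\lambda Y=-\tfrac14u^2t\Big(\int\tilde s_\lambda\rho-\fs_1\Big)-t\pi'(\lambda),$$
and
$$u^2\Big|\int\tilde s_\lambda\rho-\fs_1\Big|\le u^2|\fs|+2u^2\int_\Omega\rho\le33\cX .$$
So $|\lambda^l\mp2\lambda_0|\le5/B\le\lambda_0/2$, and $\pi(\lambda^l)\le25\cX/B$.

{\it Step 2: the selected strips contain little charge.} Let $r=4\tau_l^{-1/2}\le\lambda_0/2$. At $t=\tau_l$,
$$\Phi_{\lambda+r}+\Phi_{\lambda-r}-2\Phi_\lambda=uL\big(\Gamma(z+4)+\Gamma(z-4)-2\Gamma(z)\big).$$
This is nonnegative, and it is at least $uL$ for $|z|\le3$. The second difference of $Y(\tau_l,\cdot)$ at $\lambda^l$ is nonpositive, and that of $\tau_l\pi$ equals $32B\cX$. Therefore
\begin{equation}\label{little}
\int_{|z|\le3}\rho(\tau_l)\le64\varpi_l,\qquad\varpi_l:=B\cX u^{-2}\tau_l^{-1/2}.
\end{equation}

{\it Step 3: this persists for a unit time.} Let $J_l=[\tau_l-1,\tau_l+1]\cap[t_1,T]$. Take a smooth function $\chi_*(y)$ that equals $1$ where $|y-y_k|\le\frac52\tau_l^{-1/2}$ for some $k$, vanishes where $|y-y_k|\ge3\tau_l^{-1/2}$ for all $k$, and varies on the scale $\tau_l^{-1/2}$. For $t\in J_l$ it equals $1$ on $\{|z|\le2\}$. Since $\partial_t\chi_*=-(x_1/t)\partial_1\chi_*$,
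$$\sS(\chi_*\psi)=-(g(\rho)+W\star\rho)\chi_*\psi+2\partial_1\chi_*\Big(\partial_1-\frac{ix_1}{2t}\Big)\psi+\psi\,\partial_1^2\chi_* .$$
The cutoff is supported in $\Omega$, and
$$\|(\partial_1-ix_1/2t)\psi\|_{L^2(\Omega)}\le\|D_0\psi\|_{L^2(\Omega)}+u\|\psi\|_{L^2(\Omega)}\le C\cX^{1/2}.$$
So the last two terms have $L^2$-norm at most $C\cX^{1/2}u^{-1}\tau_l^{-1/2}\le C\varpi_l^{1/2}$. Lemma \ref{str} and (\ref{little}) give $\|\chi_*\psi\|_{S(J_l)}^2\le C\varpi_l$. As $\varrho>p+1$ and $\varpi_l\le1$, we conclude that, for $\lambda=\lambda^l$,
\begin{equation}\label{strip}
\sup_{J_l}\mathfrak m\le C\varpi_l,\qquad\int_{J_l}\int_{|z|\le1}|P|\le C\varpi_l^{(q+1)/2}.
\end{equation}

{\it Step 4: the walls can be moved at no cost.} By (\ref{prim}) and maximality,
\begin{multline*}
\int_{\tau_l}^{\tau_{l+1}}\big[(\cG+\pi)(t,\lambda^{l+1})-(\cG+\pi)(t,\lambda^l)\big]\,dt\\
=\big[Y(\tau_l,\lambda^{l+1})-Y(\tau_l,\lambda^l)\big]+\big[Y(\tau_{l+1},\lambda^l)-Y(\tau_{l+1},\lambda^{l+1})\big]\le0 .
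\end{multline*}
So the integrand is nonpositive at some time in $[\tau_l,\tau_{l+1}]$, and we switch from $\lambda^l$ to $\lambda^{l+1}$ at that time. This defines a piecewise constant function $\lambda(t)$ along which $\cG+\pi$ has no upward jumps. The value $\lambda^l$ is used only within $J_l$.

Let $\lambda_\pm$ be the last value of $\lambda(t)$, and integrate Lemma \ref{mono} between the jumps. By (\ref{strip}), the terms that come from the strips add up to at most
$$C\sum_l\Big(B\cX\tau_l^{-2}+(B\cX)^{(q+1)/2}\tau_l^{-1-(q-1)/4}\Big)\le CB^{-5}\cX+C(B\cX)^{(q+1)/2}.$$
Also $\int e^{-\xi L}dt\le C\cX^2$. Together with Step 1, this proves the inequality. The bound on $\mathfrak m$ follows from (\ref{strip}), since $\tau_l\ge B^6$.
\end{proof}

\subsection{Proof of Proposition \ref{energy}}

Put
$$\mathcal C=\sum_j\cE_{\bar\mu_j}(\eta_{\bar\mu_j})-\tfrac12\int\bar\mu\rho\,\Big|_{t=t_1}.$$
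At time $t_1$ the gap contributes $O(\cX(t_1))$ to all weighted terms. Lemma \ref{coer}, with $T=t_1$, thus gives $\cG(t_1,\lambda)\le\mathcal C+C\cX(t_1)$.

At time $T$, with $\lambda=\lambda_\pm$, replace $\tilde\beta$ by $\beta_\lambda$ and $\theta$ by $\frac12\lambda u^2s_\lambda$. By the bound on $\mathfrak m$, this costs $O(\cX/B)$. Since $t_1$, the integral $\int\bar\mu\rho$ has changed by $O(|\fs|)=O(\cX^2)$. Let $m_\pm$ be the integral of $\rho$ over $\{n_{\lambda_\pm}\ne n_0\}$. Then
$$\int s_{\lambda_\pm}\rho-\fs_1=\fs\mp2m_\pm .$$
Lemmas \ref{coer} and \ref{walls} therefore give, at time $T$ and with $A_\pm=A_{\lambda_\pm}$,
\begin{equation}\label{two}
\kappa_0A_\pm+\tfrac14u^2\lambda_\pm\fs-\tfrac12u^2|\lambda_\pm|m_\pm\le\cD,
\end{equation}
where
$$\cD=C\cX(t_1)+C\big(B^{-1}+B^2\cX^{(q-1)/2}\big)\cX+C\int_{t_1}^T\big(h\cX(t)+h^2\cX(t)^{1/2}\big)\,dt .$$

The walls for $\lambda_+$ and $\lambda_-$ are displaced in opposite directions. So the sets defining $m_+$ and $m_-$ are disjoint, and $|D_{\lambda_+}\psi-D_{\lambda_-}\psi|=u|\psi|$ on both. Also, at each point $D_0$ coincides with $D_{\lambda_+}$ or with $D_{\lambda_-}$. Hence
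$$u^2(m_++m_-)\le3(A_++A_-)+C\cX^2,\qquad A_0\le A_++A_- .$$
Multiply (\ref{two}) by $\lambda_0/|\lambda_\pm|\in[\frac13,1]$ and add the two inequalities. The terms with $\fs$ cancel. Since $\lambda_0\le\kappa_0/9$, we get $A_++A_-\le C\cD$. Returning to (\ref{two}) with both signs, we then get $u^2|\fs|\le C\cD$.

The quantity $\cD$ is nondecreasing in $T$, so $A_0+u^2|\fs|\le C\cD$ on all of $[t_1,T]$. With (\ref{gap}) this yields $\cX\le C\cD$. Now fix $B$ large, and then take $\cX$ small, so that the second term of $\cD$ can be absorbed. \qed

\section{Proof of Theorem \ref{main}}\label{proof}

Proposition \ref{SOD} provides the decomposition at the initial time, with parameters $O(\epsilon)$-close to $\tilde\sigma_j$. It also gives (\ref{mod}) for as long as the decomposition continues.

(i) The condition on $\tau$ implies $h^2(1+\tau)^2\le c$. As long as Proposition \ref{L2} applies, we have
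$$\|w(t)\|+\int_0^t|\alpha|\le C\delta(t),\qquad|\mu_j-\tilde\mu_j|\le C\delta(t),\qquad|v_j-\tilde v_j|\le C .$$
For small $c$ these bounds strictly improve the hypotheses of that proposition and allow the decomposition to be continued. By continuity they hold on $[0,\tau]$.

(ii) We use the coordinates of Section \ref{coll}, with $B$ fixed as above. By Propositions \ref{SOD} and \ref{collision}, the decomposition exists on $[t_0,t_1]$, with parameters $O(\delta_0)$-close to $\sigma_j^c$. Hence
$$\|w\|+|v_j-\bar v_j|+|\mu_j-\tilde\mu_j|\le C\delta_0\quad\text{on }[t_0,t_1].$$
The difference $w-w^c$ is the sum of the functions $R_j^c-R_j$. Each is $O(\delta_0)$ in $H^1$ in the frame of its soliton, and is exponentially localized. So Proposition \ref{collision} gives $\cX(t_1)\le C\delta_0^2$.

As long as Proposition \ref{energy} applies, Gronwall's lemma gives
$$\cX(t)^{1/2}\le C(\delta_0+h^2t)e^{C'ht}.$$
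Take the constant in the theorem larger than $C'$ and $1$, and take $c$ small. The condition on $\tau$ then keeps $\cX$ small and implies $ht\le\log u$. By (\ref{mu}), the frequencies stay in the interior of $I_1$. By (\ref{mod}) and (\ref{size}),
$$|\dot a_j-\iota_jue_1|\le C(1+\log u),$$
so $|a_j\cdot e_1-\iota_jut|\le ut/16$ for large $u$. The hypotheses of Proposition \ref{energy} are thus strictly improved. Since $\cX$ is continuous, they hold on the whole interval.

The asserted bounds now follow from the definition of $\cX$, (\ref{size}) and (\ref{mu}), because the ball $\{|x-a_j|\le ut/8\}$ lies in $\Omega_j$. \qed

\section{Comments on optimality}\label{opt}

We show that no choice of the soliton parameters gives an error smaller than $|v_0|^{-1}$ once the solitons have crossed. The only subcritical power left out is that of the integrable equation, $N=1$ and $p=3$.

\begin{proposition}\label{sharp}
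Let $f=|\psi|^{p-1}\psi$ with $1<p<1+4/N$ and $p\ne3$. Let $V=0$ and $\tilde w=0$, and fix $\tilde\mu_1,\tilde\mu_2$. Take the initial time $t_0=-1$ and $\tilde v_j=-\tilde a_j=\iota_jue_1$. For large $u$, the $L^2$-distance from $\psi(u^{-1/2})$ to the set of sums of two solitons with frequencies in $I_1$ is at least $c/u$.
\end{proposition}

\begin{proof}
We use the classical parameters and write $w=w^c$. Let $J=[-u^{-1/2},u^{-1/2}]$. By Lemma \ref{str}, $\|w\|_{S(J)}\le C/u$, and $\|w(-u^{-1/2})\|=o(1/u)$. Let $\chi\in C_c^\infty$ be real. By (\ref{frame}), (\ref{weq}) and $|J|\to0$,
$$\la iw,T_1\chi\ra\big|_{t=u^{-1/2}}=-\int_J\la f(R)-f(R_1)-f(R_2),T_1\chi\ra\,dt+o(1/u).$$
Here $T_1^{-1}R_2=e^{-iux_1+i\vartheta(t)}\eta_2(x+2ute_1)$ for some real $\vartheta(t)$. Substitute $s=2ut$ and average over the fast phase, using the Riemann--Lebesgue lemma in $x_1$ and dominated convergence in $s$. We obtain
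\begin{equation}\label{test}
\la iw,T_1\chi\ra\big|_{t=u^{-1/2}}=-\frac1{2u}\int\chi\Psi+o(1/u),
\end{equation}
where
$$\Psi(x)=\int_\R\Big(\big[\Re f\big(\eta_1(x)+e^{i\vartheta}\eta_2(x+se_1)\big)\big]-\eta_1(x)^p\Big)\,ds$$
and $[\,\cdot\,]$ is the mean over $\vartheta$.

We claim that $\Psi/\eta_1$ is not affine. For $\mathsf b>0$, the mean $[\,|z+\mathsf be^{i\vartheta}|^{p+1}]$ is a radial function of $z\in\mathbb C$, with Laplacian $(p+1)^2[\,|z+\mathsf be^{i\vartheta}|^{p-1}]$. On the $x_1$-axis this gives
\begin{gather*}
\frac\Psi{\eta_1}=\frac{p+1}{\eta_1^2}\int_0^{\eta_1}r\,k(r)\,dr,\\
k(r)=\int_\R\Big(\big[\,|r+e^{i\vartheta}\eta_2(se_1)|^{p-1}\big]-r^{p-1}\Big)\,ds .
\end{gather*}
The function $k$ is continuous on $[0,\infty)$. If $p<3$, Jensen's inequality gives, for $r>0$,
$$[\,|r+\mathsf be^{i\vartheta}|^{p-1}]\le(r^2+\mathsf b^2)^{(p-1)/2}<r^{p-1}+\mathsf b^{p-1},$$
so $k(r)<k(0)$. If $p>3$, these inequalities are reversed. Thus on the axis $\Psi/\eta_1$ tends to $\frac{p+1}2k(0)$ at infinity but never takes this value, which proves the claim. We may therefore choose $\chi$ orthogonal to $\eta_1$ and to all $x_k\eta_1$, with $\int\chi\Psi\ne0$. Then $\chi\perp i\cT_{\mu_1}$.

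Suppose that $\|\psi(u^{-1/2})-R_1'-R_2'\|=o(1/u)$ along a sequence $u\to\infty$, for some solitons $R_1',R_2'$. Then $T_j^{-1}(R_1'+R_2')\rightharpoonup\eta_j$. Along a subsequence, each $R_l'$ has a nonzero weak limit in at most one of the two frames. After relabelling, the parameters of $R_j'$ therefore approach those of $R_j$, at a distance $r\to0$ in the charts. It follows that
$$w=T_1X_1+T_2X_2+o(r)+o(1/u),\qquad X_j\in\cT_{\mu_j},\quad\|X_1\|+\|X_2\|\simeq r .$$
The first two terms are asymptotically orthogonal, so $r=O(1/u)$. Hence $\la iw,T_1\chi\ra=o(1/u)$, which contradicts (\ref{test}).
\end{proof}

\section{Appendix}

\noindent{\it Proof of Lemma \ref{nl}.} We treat the two parts of $f$ separately.

{\it The local part.} For bounded $z$ and all $\zeta\in\mathbb C$,
\begin{align}
|f_0'(z+\zeta)-f_0'(z)|&\le C(|\zeta|^{q-1}+|\zeta|^{p-1}),\label{P1}\\
|z|\,|f_0'(z+\zeta)-f_0'(z)|&\le C|z|^{q-1}(|\zeta|+|\zeta|^p).\label{P2}
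\end{align}
Indeed, if $|\zeta|\le|z|/2$, the difference is at most $C|z|^{q-2}|\zeta|$, which gives both. Otherwise (\ref{P1}) follows from $|f_0'(z)|\le C(|z|^{q-1}+|z|^{p-1})$, and (\ref{P2}) follows from (\ref{P1}) and $|z|\le|z|^{q-1}|2\zeta|^{2-q}$.

Part (a) follows from $|f_0'(\eta_\mu)|\le C\eta_\mu^{q-1}$ and $|\partial_\mu f_0'(\eta_\mu)|\le C\la x\ra\eta_\mu^{q-1}$. By (\ref{P1}), the three differences in (b) have integrands bounded by $C|R_1R_2|^{(q-1)/2}$, which is $O(E)$ in $L^1\cap L^\infty$. Part (c) follows from (\ref{P1}) and H\"older's inequality.

For (d), take $j=1$ and $\zeta=R_2+w$, and write
$$\cN-f_0'(R_1)w=\big(f_0(R_1+\zeta)-f_0(R_1)-f_0'(R_1)\zeta\big)+f_0'(R_1)R_2-f_0(R_2).$$
We have $|T_1X|\le C\|X\|\la x-a_1\ra|R_1|$. By (\ref{P2}), the bracket times $|T_1X|$ is at most $C\|X\|e^{-\xi|x-a_1|}(|\zeta|^2+|\zeta|^{p+1})$. The other two terms contribute $O(E\|X\|)$.

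For (e), first move $R_j$ to $R_j'$ along $z_j=e^{s\varphi_j}R_j$, $0\le s\le1$, keeping $w$ fixed. Then $|z_j|\simeq|R_j|$ and $|\partial_sz_j|\le Cr\la x-a_j\ra|z_j|$. The derivative of $\cN$ in $s$ is
$$\sum_j\big(f_0'(z_1+z_2+w)-f_0'(z_j)\big)\partial_sz_j .$$
By (\ref{P2}), it is at most $Cr\big(|w|+|w|^p+e^{-\xi|x-a_1|-\xi|x-a_2|}\big)$. Then replace $w$ by $w'$, which costs at most $C\big(1+(|w|+|w'|)^{p-1}\big)|w'-w|$. This proves (e).

{\it The Hartree part.} It is the diagonal of the trilinear map
$$(\phi_1,\phi_2,\phi_3)\mapsto(W\star\Re\,\phi_1\bar\phi_2)\,\phi_3,$$
which is bounded on $L^2$. Since $W$ decays exponentially, the value of this map is exponentially localized near $a_j$, in the $L^2$ sense, as soon as one argument is bounded by $Ce^{-\xi|x-a_j|}$. It is $O(E)$ if one argument is so bounded for $j=1$ and another for $j=2$. Parts (a)--(d) follow by expanding the products.

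Every term of $\cN$ contains either $w$ or both $R_1$ and $R_2$. Moreover $|R_j'-R_j|\le Cre^{-\xi|x-a_j|}$. Changing one argument at a time gives (e), with $H_1=0$. \qed

\end{document}
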